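\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\kb}{\bar{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\slf}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Simple Lie algebras of every bracket width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bracket width of a simple Lie algebra is the least $n$ such that each of its elements is a sum of $n$ brackets. Dubouloz, Kunyavski\u{\i} and Regeta showed that it can exceed one, and raised the question of how large it can be. We prove that over every field, and for every $n\in\{1,2,3,\ldots,\infty\}$, each Lie algebra embeds in a simple Lie algebra of bracket width exactly $n$. We also construct, over every field, finitely generated simple Lie algebras of arbitrarily large bracket width.
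\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is arbitrary unless we say otherwise, and associative algebras have a unit.

\begin{defn}
Let $L$ be a Lie algebra. The \emph{bracket length} of $z\in[L,L]$ is the least $r$ for which one can write $z=[x_1,y_1]+\cdots+[x_r,y_r]$ with $x_j,y_j\in L$. The \emph{bracket width} of $L$ is the supremum of these lengths.
\end{defn}

A simple Lie algebra satisfies $L=[L,L]\neq0$, so its bracket width is a positive integer or $\infty$. We determine which values occur.

\subsection{Main results}
There turns out to be no restriction at all.

\begin{thm*}
Let $K$ be a field.
\begin{enumerate}
\item For every $n\in\{1,2,3,\ldots\}\cup\{\infty\}$, every Lie algebra over $K$ embeds in a simple Lie algebra of bracket width exactly $n$.
\item For every integer $n$, there is a finitely generated simple Lie algebra over $K$ of bracket width at least $n$.
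\end{enumerate}
\end{thm*}

Part (1) is proved in Section \ref{prescribed} and part (2) in Section \ref{fingen}. Section \ref{example} gives an explicit simple Lie algebra of infinite width.

One cannot ask for infinite width in part (2). Indeed, suppose that $a_1,\ldots,a_d$ generate $L$. By the Jacobi identity, the elements $x$ with $[x,L]\subseteq\sum_i[a_i,L]$ form a subalgebra. Hence $[L,L]=\sum_i[a_i,L]$, and the width is at most $d$.

\subsection{Brackets and ranks}
In a free Lie algebra, the element $\sum_{i=1}^n[a_i,a_{n+i}]$ has bracket length $n$. Its quadratic part is an alternating tensor of rank $2n$, whereas the quadratic part of one bracket has rank at most $2$. This argument takes place in a nilpotent quotient, and a simple algebra has none.

We use two substitutes. The first is a Lie algebra of matrices over a skew field in which every bracket has rank at most $2$. It is far from simple, but it has simple subalgebras containing matrices of large rank. The second is the alternating trace form on the tangent space of a variety of representations, familiar from the work of Goldman \cite{Gol}. We make an algebra simple by imposing relations of such small codimension that this form keeps almost all of its rank.

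\subsection{Previous results}
The corresponding question for groups is well studied. Every element of a non-abelian finite simple group is a commutator \cite{LOST}. Barge and Ghys \cite{BG} found simple groups of infinite commutator width. Muranov \cite{Mur} found finitely generated ones, as well as finitely generated simple groups of arbitrarily large finite commutator width.

Finite-dimensional complex simple Lie algebras have bracket width one \cite{Bro}. In \cite{DKR}, Dubouloz, Kunyavski\u{\i} and Regeta exhibited simple Lie algebras of width greater than one. Among them is the algebra of vector fields on a smooth affine curve of positive genus with trivial tangent bundle and one place at infinity. These algebras have width at most three, and exactly two when the curve is planar \cite{MR}.

Over the complex numbers, a simple Lie algebra of infinite width can also be extracted from a $C^*$-algebra of Robert \cite{Rob}, by means of Herstein's theorem on the Lie structure of simple rings \cite{Her}. We know of no earlier simple Lie algebra, finitely generated or not, whose width was shown to be finite and greater than two.

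Two familiar ideas enter our constructions. Embedding a Lie algebra in a simple one by repeatedly adjoining solutions of equations goes back to Bokut \cite{Bok}. Forcing simplicity by infinitely many relations of small total cost is the method by which Osin and Thom \cite{OT} obtained finitely generated simple groups with positive first $\ell^2$-Betti number.

\section{Algebras of prescribed width}\label{prescribed}

This section is devoted to the first half of the main theorem.

\begin{thm}\label{exact}
Let $\g$ be a Lie algebra over a field $K$, and let $n$ be a positive integer or $\infty$. Then $\g$ embeds in a simple Lie algebra $L$ over $K$ of bracket width exactly $n$.
\end{thm}

We will define $L$ by generators and relations, in such a way that simplicity and the upper bound on the width are evident. For the lower bound we need one outside result, a theorem of Cohn \cite{Coh}: \emph{the universal enveloping algebra of any Lie algebra over a field embeds in a skew field}. On replacing the skew field by the centralizer of the ground field, we may assume that the ground field is central in it.

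Let $D$ be a skew field with $K$ in its center. Let $\h$ be the space of matrices $X=(X_{pq})_{p,q\geq1}$ over $D$ with finitely many nonzero entries. Write $c(X)$ for the first column of $X$, $r(X)$ for its first row, and $\pi(X)=X_{11}$. The product
\[X\circ Y=XE_{11}Y=c(X)\,r(Y)\]
is associative. We make $\h$ into a Lie algebra over $K$ by setting
\[[X,Y]=c(X)\,r(Y)-c(Y)\,r(X).\]
Then $\pi\colon\h\to D$ is a homomorphism of Lie algebras, and the matrices supported in the upper left $s\times s$ block form a subalgebra $\h_s$. The product of a column and a row has rank at most one, so
\begin{equation}\label{rankbound}
\text{a sum of $r$ brackets in $\h$ is a matrix of rank at most $2r$.}
\end{equation}

The next lemma says that solutions of the equations defining $L$ can be lifted from $D$ to $\h$.

\begin{lem}\label{lift}
Let $n$ be a positive integer, and let $X,Y\in\h_{2n}$ be such that $x=\pi(X)$ and $y=\pi(Y)$ are nonzero. Suppose that $u_i,v_i\in D$ satisfy
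\[y=\sum_{i=1}^n\,[u_i,[x,v_i]].\]
Then there are $U_i,V_i\in\h_{2n}$ with $\pi(U_i)=u_i$, $\pi(V_i)=v_i$ and
\[Y=\sum_{i=1}^n\,[U_i,[X,V_i]].\]
\end{lem}

\begin{proof}
Put $w_i=xv_i-v_ix$, and consider the row and the column
\[\lambda=(u_1,\ldots,u_n,w_1,\ldots,w_n),\qquad
\mu=(w_1,\ldots,w_n,-u_1,\ldots,-u_n)^{T}.\]
The hypothesis reads $\lambda\mu=y$.

We first factor $Y$ as an ordinary product $CR$ of $2n\times2n$ matrices, where $C$ has first row $\lambda$ and $R$ has first column $\mu$. Since $\lambda\mu\neq0$, the right $D$-space of columns is $\mu D\oplus\ker\lambda$. Hence there is an invertible matrix $P$ with first column $\mu$ and with $\lambda P=(y,0,\ldots,0)$. Write
\[Y=\begin{pmatrix}y&\beta\\ \alpha&Y_0\end{pmatrix}
=\begin{pmatrix}y&0\\ \alpha&Y_0-\alpha y^{-1}\beta\end{pmatrix}
\begin{pmatrix}1&y^{-1}\beta\\0&1\end{pmatrix}=C'R'.\]
Then $C=C'P^{-1}$ and $R=PR'$ have the required properties.

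Denote the columns of $C$ by $C_1,\ldots,C_{2n}$ and the rows of $R$ by $R_1,\ldots,R_{2n}$. The first column and first row of a matrix can be prescribed at will, provided that their first entries agree. We choose $U_i,V_i\in\h_{2n}$ with
\begin{align*}
c(U_i)&=C_i, & r(U_i)&=-R_{n+i},\\
c(V_i)&=\bigl(c(X)v_i-C_{n+i}\bigr)x^{-1}, & r(V_i)&=x^{-1}\bigl(R_i+v_i\,r(X)\bigr).
\end{align*}
This is possible: both first entries on the top line are $u_i$, and those on the bottom line are $(xv_i-w_i)x^{-1}=v_i$ and $x^{-1}(w_i+v_ix)=v_i$.

The matrix $W_i=[X,V_i]$ then satisfies
\[c(W_i)=c(X)v_i-c(V_i)x=C_{n+i},\qquad r(W_i)=x\,r(V_i)-v_i\,r(X)=R_i.\]
Therefore $\sum_i[U_i,W_i]=\sum_i(C_iR_i+C_{n+i}R_{n+i})=CR=Y$.
\end{proof}

\subsection{The construction}
For $m\geq1$, put $n_m=n$ if $n$ is finite and $n_m=m$ if $n=\infty$. Let $L_0=\g$. Given $L_{m-1}$, we form $L_m$ by adjoining a free generator $z_m$ and, for each ordered pair $(x,y)$ of nonzero elements of $L_{m-1}$, generators
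\[u_i=u_i(x,y),\qquad v_i=v_i(x,y)\qquad(1\leq i\leq n_m)\]
subject to the single relation
\begin{equation}\label{relation}
y=\sum_{i=1}^{n_m}\,[u_i,[x,v_i]].
\end{equation}

\begin{lem}\label{inject}
The natural map $L_{m-1}\to L_m$ is injective.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the enveloping algebra of $L_{m-1}$, and embed $L_{m-1}$ in $\End_K(\mathcal U)$ by left multiplication. It is enough to solve all the equations \eqref{relation} in $\End_K(\mathcal U)$, for then this embedding factors through $L_m$.

Let $x\in L_{m-1}$ be nonzero. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal U$ is a free left $K[x]$-module; let $\mathcal B$ be a basis. Given $S\in\End_K(\mathcal U)$, define $T$ recursively by
\[T(b)=0,\qquad T(x^{j+1}b)=xT(x^jb)+S(x^jb)\qquad(b\in\mathcal B,\ j\geq0).\]
Then $[T,x]=S$. We may thus choose $v_1$ with $[x,v_1]=x$ and $u_1$ with $[u_1,x]=y$, and take the remaining $u_i$ and $v_i$ to be zero.
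\end{proof}

Let $L=\bigcup_mL_m$. It contains $\g$, and it is nonzero because $z_1\neq0$. By \eqref{relation}, the ideal generated by any nonzero $x\in L$ contains every $y\in L$, and $L=[L,L]$. So $L$ is simple. When $n$ is finite, \eqref{relation} also shows that $L$ has bracket width at most $n$.

\subsection{The lower bound}
By Cohn's theorem we may regard $L$ as a Lie subalgebra of a skew field $D$ in which $K$ is central. Form $\h$ over this $D$. We construct by induction compatible homomorphisms $\Phi\colon L_m\to\h$ such that $\pi(\Phi(x))=x$ for all $x$, and $\Phi(L_m)\subseteq\h_{2n_m}$ for $m\geq1$.

On $L_0$ we set $\Phi(x)=xE_{11}$. Suppose that $\Phi$ is defined on $L_{m-1}$. Its image lies in $\h_{2n_m}$, since the sequence $(n_m)$ is nondecreasing. For each pair $(x,y)$ of nonzero elements of $L_{m-1}$, the relation \eqref{relation} holds in $D$. Lemma \ref{lift}, applied to $X=\Phi(x)$ and $Y=\Phi(y)$, therefore gives lifts of $u_i(x,y)$ and $v_i(x,y)$ to $\h_{2n_m}$ which satisfy the same relation. We take these as the values of $\Phi$. The generator $z_m$ occurs in none of the relations defining $L_m$, so we may put
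\[\Phi(z_m)=\operatorname{diag}(z_m,1,\ldots,1)\in\h_{2n_m}.\]
This extends $\Phi$ to $L_m$.

The matrix $\Phi(z_m)$ has rank at least $2n_m-1$. By \eqref{rankbound}, the element $z_m$ is not a sum of fewer than $n_m$ brackets in $L$. Hence the width of $L$ is at least $\sup_mn_m=n$, and Theorem \ref{exact} is proved.

\begin{Rem}
If $K$ and $\g$ are countable, then so is $L$.
\end{Rem}

\section{Finitely generated algebras}\label{fingen}

We now prove the second half of the main theorem.

\begin{thm}\label{fg}
For every field $K$ and every integer $n$, there is a finitely generated simple Lie algebra over $K$ of bracket width at least $n$.
\end{thm}

We begin by reducing to a statement about associative algebras. If $A$ is an associative algebra with center $Z$, let $\slf_4(A)$ be the Lie algebra of $4\times4$ matrices over $A$ with trace in $[A,A]$, under the usual commutator. Put
\[\psl_4(A)=\slf_4(A)\big/\bigl(\slf_4(A)\cap Z\cdot1\bigr).\]
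The following lemma is standard; its first part is a case of Herstein's theorem \cite{Her}. We include the short proof.

\begin{lem}\label{toLie}
Let $A$ be a simple associative $K$-algebra with center $Z$.
\begin{enumerate}
\item The Lie algebra $\psl_4(A)$ is simple.
\item If $A$ is finitely generated over $K$, then so is $\psl_4(A)$.
\item Let $z\in[A,A]$. If the image of $zE_{11}$ in $\psl_4(A)$ is a sum of $r$ brackets, then $z+c$ is a sum of $16r$ commutators in $A$ for some $c\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For distinct $i,j,l$ we have
\begin{equation}\label{elementary}
[aE_{ij},bE_{jl}]=abE_{il},\qquad[aE_{ij},bE_{ji}]=abE_{ii}-baE_{jj}.
\end{equation}
By the second formula, the matrices $aE_{ij}$ with $i\neq j$ generate $\slf_4(A)$. By the first, it suffices to let $a$ run through $1$ and a set of generators of $A$. This proves (2).

Let $I$ be an ideal of $\slf_4(A)$ containing a matrix $X=(x_{ij})\notin Z\cdot1$. If $X$ is diagonal, then some bracket $[X,aE_{ij}]=(x_{ii}a-ax_{jj})E_{ij}$ with $i\neq j$ is nonzero. Otherwise we may assume that $x_{12}\neq0$, and then
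\[\bigl[[E_{31},[X,E_{24}]],E_{41}\bigr]=[x_{12}E_{34}+x_{43}E_{21},E_{41}]=x_{12}E_{31}.\]
In both cases $I$ contains some $aE_{ij}\neq0$ with $i\neq j$. By the first formula in \eqref{elementary}, the elements $b$ such that $bE_{ij}\in I$ for all $i\neq j$ form a two-sided ideal of $A$ containing $a$. Hence $I=\slf_4(A)$, which proves (1).

Part (3) follows on taking traces, since $\tr[X,Y]=\sum_{i,j}[x_{ij},y_{ji}]$.
\end{proof}

Theorem \ref{fg} is thus a consequence of the next proposition, applied with $16n$ in place of $n$.

\begin{prop}\label{assoc}
Let $K$ be a field and $n\geq2$. There is a simple associative $K$-algebra, generated by elements $a_1,\ldots,a_{2n}$, in which no element
\[c+\sum_{i=1}^n\,[a_i,a_{n+i}]\qquad(c\text{ central})\]
is a sum of fewer than $n$ commutators.
\end{prop}

We carry out the construction over the prime field $k$ of $K$, which is countable and perfect. Fix algebraic closures $\kb\subseteq\bar K$, and put
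\[F=k\langle a_1,\ldots,a_{2n}\rangle,\qquad\bar F=F\otimes_k\kb,\qquad z=\sum_{i=1}^n\,[a_i,a_{n+i}],\qquad M_N=M_N(\kb).\]

\subsection{Transverse representations}
The representations $\rho\colon\bar F\to M_N$ are the points of the affine space $M_N^{2n}$. A tangent vector $\xi\in M_N^{2n}$ at $\rho$ determines a linear map $\delta_\xi\colon\bar F\to M_N$ by
\[\delta_\xi(a_i)=\xi_i,\qquad\delta_\xi(fg)=\delta_\xi(f)\rho(g)+\rho(f)\delta_\xi(g).\]
Thus $\xi\mapsto\delta_\xi(f)$ is the differential of $\rho\mapsto\rho(f)$.

A \emph{system} $\mathcal P$ is a finite list of pairs $(h_\nu,q_\nu)$, where $h_\nu\in F$ and $q_\nu\in k[t]$ is a separable polynomial. Let $X_N(\mathcal P)\subseteq M_N^{2n}$ be the closed set of representations with $q_\nu(\rho(h_\nu))=0$ for all $\nu$. For $\rho\in X_N(\mathcal P)$, consider the linear map
\[\tau_\rho\colon M_N^{2n}\longrightarrow\bigoplus_\nu M_N/[\rho(h_\nu),M_N],\qquad\xi\longmapsto\bigl(\delta_\xi(h_\nu)\bigr)_\nu,\]
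and let $T_\rho$ be its kernel. We call $\rho$ \emph{transverse} if $\tau_\rho$ is surjective. The \emph{cost} $\varepsilon(\rho)$ is the dimension of the target of $\tau_\rho$ divided by $N^2$.

The matrices annihilated by $q_\nu$ form a finite disjoint union of closed conjugacy classes, and the class of $H$ is smooth with tangent space $[H,M_N]$ at $H$. It follows that the cost is locally constant on $X_N(\mathcal P)$ and that transversality is an open condition. Moreover, at a transverse $\rho$ the variety $X_N(\mathcal P)$ is smooth, with tangent space $T_\rho$ of dimension $(2n-\varepsilon(\rho))N^2$.

For the direct sum $\rho^{\oplus m}$ we have $\tau_{\rho^{\oplus m}}=\tau_\rho\otimes\mathrm{id}_{M_m}$. So if $\rho$ is transverse, then $\rho^{\oplus m}$ is transverse, with the same cost and with tangent space $T_\rho\otimes M_m$. In particular it lies on a unique irreducible component of $X_{mN}(\mathcal P)$, which we call $Y_m$. Any irreducible subset of $X_{mN}(\mathcal P)$ whose closure contains $\rho^{\oplus m}$ lies in $Y_m$. For example,
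\begin{equation}\label{sums}
\sigma\in Y_m,\ \sigma'\in Y_{m'}\quad\Longrightarrow\quad\sigma\oplus\sigma'\in Y_{m+m'}.
\end{equation}
Define
\[J(\mathcal P,\rho)=\{f\in\bar F:\ \sigma(f)=0\text{ for all }m\geq1\text{ and all }\sigma\in Y_m\}.\]
This is a proper two-sided ideal, and it contains every $q_\nu(h_\nu)$.

\begin{defn}
The pair $(\mathcal P,\rho)$ is \emph{good} if $\rho\in X_N(\mathcal P)$ is irreducible and transverse and $\varepsilon(\rho)<1$.
\end{defn}

\begin{lem}\label{length}
Let $(\mathcal P,\rho)$ be good. Suppose that $c\in\kb$ and $x_j,y_j\in\bar F$ satisfy
\[z+c\equiv\sum_{j=1}^r\,[x_j,y_j]\pmod{J(\mathcal P,\rho)}.\]
Then $r\geq n$.
\end{lem}

\begin{proof}
Fix $\xi,\eta\in T_\rho$. For $\zeta\in M_N^{2n}$, let $\sigma$ be the representation of size $3N$ with
\[\sigma(a_i)=\begin{pmatrix}\rho(a_i)&\xi_i&\zeta_i\\0&\rho(a_i)&\eta_i\\0&0&\rho(a_i)\end{pmatrix}.\]
For every $f\in\bar F$ we then have
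\[\sigma(f)=\begin{pmatrix}\rho(f)&\delta_\xi(f)&\delta_\zeta(f)+Q(f)\\0&\rho(f)&\delta_\eta(f)\\0&0&\rho(f)\end{pmatrix},\]
where $Q(f)$ does not depend on $\zeta$.

We claim that $\sigma\in Y_3$ for a suitable $\zeta$. Put $H_\nu=\rho(h_\nu)$. As $\xi,\eta\in T_\rho$, we can write $\delta_\xi(h_\nu)=[H_\nu,P_\nu]$ and $\delta_\eta(h_\nu)=[H_\nu,P'_\nu]$. For any $P''_\nu\in M_N$, set
\[G_\nu=\begin{pmatrix}1&P_\nu&P''_\nu\\0&1&P'_\nu\\0&0&1\end{pmatrix}.\]
The matrix $G_\nu^{-1}H_\nu^{\oplus3}G_\nu$ agrees with $\sigma(h_\nu)$ outside the upper right block. That block has the form $C_\nu+[H_\nu,P''_\nu]$, with $C_\nu$ independent of $P''_\nu$. By transversality there is a $\zeta$ such that, for all $\nu$,
\[\delta_\zeta(h_\nu)+Q(h_\nu)\equiv C_\nu\pmod{[H_\nu,M_N]}.\]
For this $\zeta$, each $\sigma(h_\nu)$ is conjugate to $H_\nu^{\oplus3}$, so $\sigma\in X_{3N}(\mathcal P)$. The conjugates of $\sigma$ by the block matrices $\operatorname{diag}(t^2,t,1)$ form an irreducible set with $\rho^{\oplus3}$ in its closure. Hence $\sigma\in Y_3$, as claimed.

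It follows that $\sigma(z+c)=\sum_j[\sigma(x_j),\sigma(y_j)]$. Comparing the traces of the upper right blocks gives
\begin{equation}\label{forms}
\sum_{i=1}^n\tr(\xi_i\eta_{n+i}-\xi_{n+i}\eta_i)
=\sum_{j=1}^r\tr\bigl(\delta_\xi(x_j)\delta_\eta(y_j)-\delta_\xi(y_j)\delta_\eta(x_j)\bigr).
\end{equation}
This is an equality of bilinear forms on $T_\rho$. The right side has rank at most $2rN^2$. The left side is the restriction of a nondegenerate form on $M_N^{2n}$ to a subspace of codimension $\varepsilon(\rho)N^2$, so it has rank at least $(2n-2\varepsilon(\rho))N^2$. Therefore $r\geq n-\varepsilon(\rho)>n-1$.
\end{proof}

\begin{lem}\label{irreducible}
If $(\mathcal P,\rho)$ is good, then the irreducible representations form a dense open subset of each $Y_m$.
\end{lem}

\begin{proof}
Let $d=\dim T_\rho$, so that $d>N^2$ and $\dim Y_m=dm^2$. Let $\mathcal I$ be the variety of pairs $(\sigma,W)$, where $\sigma\in Y_m$ and $W$ is a nonzero proper $\sigma$-invariant subspace of $\kb^{mN}$. It is projective over $Y_m$, so the reducible representations form a closed set. Suppose that this set is all of $Y_m$. Then some irreducible component of $\mathcal I$ maps onto $Y_m$. Hence $\mathcal I$ has dimension at least $dm^2$ at some point $(\rho^{\oplus m},W)$.

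Since $\rho$ is irreducible, $W=\kb^N\otimes W_0$ for a subspace $W_0\subset\kb^m$ of dimension $j$, with $0<j<m$. Let $\mathfrak p\subset M_m$ be the space of matrices preserving $W_0$. Project $\mathcal I$ to the Grassmannian, which has dimension $j(m-j)N^2$ at $W$. The tangent space at $\rho^{\oplus m}$ to the fiber over $W$ is contained in $T_\rho\otimes\mathfrak p$. Thus the dimension of $\mathcal I$ at our point is at most
\[j(m-j)N^2+d\bigl(m^2-j(m-j)\bigr)<dm^2,\]
a contradiction.
\end{proof}

\subsection{The inductive step}
Prescribing the eigenvalues of an $N\times N$ matrix imposes only $N$ conditions when they are distinct. This lets us force a given element to generate the unit ideal at arbitrarily small cost.

\begin{lem}\label{step}
Let $(\mathcal P,\rho)$ be good, and let $g\in F$ lie outside $J(\mathcal P,\rho)$. Then there is a good pair $(\mathcal P',\rho')$ with
\[J(\mathcal P,\rho)\subseteq J(\mathcal P',\rho')\qquad\text{and}\qquad1\in FgF+J(\mathcal P',\rho').\]
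\end{lem}

\begin{proof}
By \eqref{sums}, the element $g$ does not vanish identically on $Y_m$ once $m$ is large. Choose such an $m$ for which $N'=mN$ satisfies $\varepsilon(\rho)+1/N'<1$. By Lemma \ref{irreducible}, there is an irreducible transverse $\rho'\in Y_m$ with $\rho'(g)\neq0$. It has the same cost as $\rho$. For the rest of the proof, the maps $\delta_\xi$ are taken at $\rho'$.

The $k$-algebra $B=\rho'(F)$ is finite-dimensional, and by Burnside's theorem it spans $M_{N'}$ over $\kb$. It is therefore prime, and so simple. Its center $k'$ is a finite extension of $k$ inside $\kb$, and $B\otimes_{k'}\kb=M_{N'}$.

The map $\tau_{\rho'}$ arises by extension of scalars from a $k'$-linear map on $B^{2n}$. Hence $T_{\rho'}\cap B^{2n}$ has dimension greater than $(2n-1)N'^2\geq N'^2+N'$ over $k'$. Call the vectors $([b,\rho'(a_i)])_i$ with $b\in B$ \emph{inner}; they form a space of dimension at most $N'^2$. We can thus choose
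\[\xi^1,\ldots,\xi^{N'}\in T_{\rho'}\cap B^{2n}\]
which are $k'$-linearly independent modulo inner vectors.

Let $\tilde B=B\oplus B^{N'}$ be the extension of $B$ by the square-zero bimodule $B^{N'}$. We claim that the homomorphism
\[\Psi\colon F\to\tilde B,\qquad f\mapsto\bigl(\rho'(f);\,\delta_{\xi^1}(f),\ldots,\delta_{\xi^{N'}}(f)\bigr)\]
is surjective. The image of $F\cap\ker\rho'$ is a sub-bimodule of $B^{N'}$. Since $B$ is central simple over $k'$, it equals $B\otimes_{k'}E$ for a subspace $E\subseteq k'^{N'}$. If $E$ were proper, some nontrivial $k'$-linear combination of the $\delta_{\xi^j}$ would vanish on $F\cap\ker\rho'$, and so would define a $k$-linear derivation of $B$. But $B$ is separable over the perfect field $k$, so all such derivations are inner. This contradicts the choice of the $\xi^j$ and proves the claim.

The ideal of $\tilde B$ generated by $\Psi(g)$ maps onto $B$, because $\rho'(g)\neq0$. It therefore contains a unit, and $\Psi(FgF)=\tilde B$.

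Choose an invertible $H\in B$ with $N'$ distinct eigenvalues. If $k'$ is infinite, such an $H$ exists by Zariski density. If $k'$ is finite, then $B\cong M_{N'}(k')$, and we can take a generator of the multiplicative group of a subfield of degree $N'$ over $k'$. The quotient $B/[H,B]$ has dimension $N'$ over $k'$; let $b_1,\ldots,b_{N'}\in B$ represent a basis. Now pick $h\in FgF$ with
\[\Psi(h)=(H;\,b_1,\ldots,b_{N'}).\]
Let $q$ be the minimal polynomial of $H$ over $k$. It is separable, and $q(0)\neq0$. Let $\mathcal P'$ be the system obtained by adding $(h,q)$ to $\mathcal P$.

Then $\rho'\in X_{N'}(\mathcal P')$. It is transverse for $\mathcal P'$: it is transverse for $\mathcal P$, and the vectors $\xi^j$, which lie in the kernel of the old map $\tau_{\rho'}$, are sent to a basis of the new summand $M_{N'}/[H,M_{N'}]$. Its cost for $\mathcal P'$ is $\varepsilon(\rho)+1/N'<1$. So $(\mathcal P',\rho')$ is good. Since $q(h)\in J(\mathcal P',\rho')$ and $q(0)\neq0$, we have $1\in FgF+J(\mathcal P',\rho')$.

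Finally, $\rho'^{\oplus j}$ is a smooth point of $X_{jN'}(\mathcal P)$, and it lies on $Y_{jm}$ by \eqref{sums}. The component of $X_{jN'}(\mathcal P')$ through it is therefore contained in $Y_{jm}$. This gives $J(\mathcal P,\rho)\subseteq J(\mathcal P',\rho')$.
\end{proof}

\subsection{Passing to the limit}
We can now prove Proposition \ref{assoc}. Enumerate the elements of $F$ as $g_1,g_2,\ldots$. Let $\mathcal P_0$ be the empty system and $\rho_0$ any one-dimensional representation; this is a good pair.

Given a good pair $(\mathcal P_{s-1},\rho_{s-1})$, we keep it unchanged if $g_s\in J(\mathcal P_{s-1},\rho_{s-1})$, and otherwise apply Lemma \ref{step} to $g_s$. In either case we call the resulting pair $(\mathcal P_s,\rho_s)$. The proper ideals $J_s=J(\mathcal P_s,\rho_s)$ increase with $s$. Put
\[\bar A=\bar F\Big/\bigcup_sJ_s,\]
and let $A$ be the image of $F$ in $\bar A$. Then $A\neq0$, and each $g_s$ either vanishes in $A$ or generates the unit ideal. So $A$ is simple.

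The center of $\bar A$ is $\kb$. Indeed, if $f\in\bar F$ is central in $\bar A$, then all $[f,a_i]$ lie in some $J_s$. Consider the varieties $Y_m$ attached to $(\mathcal P_s,\rho_s)$. By Schur's lemma and Lemma \ref{irreducible}, the matrix $\sigma(f)$ is scalar for every $m$ and every $\sigma\in Y_m$. Applying this to $\sigma\oplus\rho_s\in Y_{m+1}$, we see that the scalar is always the one, say $c$, by which $f$ acts in $\rho_s$. Hence $f-c\in J_s$.

Since $A$ spans $\bar A$, the center $Z$ of $A$ is a subfield of $\kb$. The surjection $A\otimes_Z\kb\to\bar A$ is an isomorphism, because its source is simple. Let $K'\subseteq\bar K$ be the ring generated by $K$ and $Z$. It is algebraic over $K$, and so is a field. We take
\[A'=A\otimes_ZK'\ \subseteq\ A\otimes_Z\bar K=\bar A\otimes_{\kb}\bar K.\]
This algebra is simple with center $K'$. It is generated over $K$ by the $a_i$, since they generate $A\supseteq Z$ over $k$.

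Suppose that $z+c=\sum_{j=1}^r[x_j,y_j]$ in $A'$, with $c\in K'$. This identity holds in $\bar A\otimes_{\kb}S$ for some finitely generated $\kb$-subalgebra $S$ of $\bar K$. Applying a homomorphism $S\to\kb$, we obtain an identity of the same form in $\bar A$, and hence one modulo some $J_s$. Lemma \ref{length} gives $r\geq n$. This completes the proof of Proposition \ref{assoc}, and with it that of Theorem \ref{fg}.

\begin{Rem}
The algebras of Theorem \ref{fg} have finite width, so infinitely many integers occur as widths of finitely generated simple Lie algebras. The proof does not compute these widths, and we do not know whether every positive integer occurs in the finitely generated case.
\end{Rem}

\section{An explicit example}\label{example}

Both constructions above are infinite processes. We close with an algebra of infinite width which can simply be written down.

Let $K$ be algebraically closed, and let $D$ be the free skew field over $K$ on generators $a_1,a_2,\ldots$. We use its description by matrix evaluations (see \cite{Ami} and \cite{KVV}). Its elements are represented by the noncommutative rational expressions in the $a_i$ that are defined at some tuple of square matrices over $K$. Two expressions represent the same element exactly when they agree at all tuples where both are defined.

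\begin{prop}
The simple Lie algebra $\psl_4(D)$ has infinite bracket width.
\end{prop}

\begin{proof}
By Lemma \ref{toLie}, it suffices to show that an identity
\[c+\sum_{i=1}^n\,[a_i,a_{n+i}]=\sum_{j=1}^r\,[x_j,y_j]\]
in $D$, with $c$ central, forces $r\geq n$. Represent $c$ and the $x_j,y_j$ by expressions in $a_1,\ldots,a_d$, where $d\geq2n$. Every value of $c$ is a scalar matrix, since $c$ commutes with $a_{d+1}$.

The domain of each expression is Zariski open and closed under direct sums. So for some $N$ there is a tuple $\rho\in M_N(K)^d$ at which all of them are defined. Given $\xi,\eta\in M_N(K)^d$, form the block triangular tuple $\sigma$ as in the proof of Lemma \ref{length}, with $\zeta=0$. Our expressions are defined at $\sigma$, because a block triangular matrix with invertible diagonal blocks is invertible. The two blocks just above the diagonal of $\sigma(x)$ are the derivatives $\delta_\xi(x)$ and $\delta_\eta(x)$ of the expression $x$ at $\rho$.

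Thus \eqref{forms} holds on all of $M_N(K)^d$. Its left side has rank $2nN^2$ and its right side has rank at most $2rN^2$, so $r\geq n$.
\end{proof}

\begin{thebibliography}{LOST10}

\bibitem[Ami66]{Ami} S.~A. Amitsur, \emph{Rational identities and applications to algebra and geometry}, J. Algebra \textbf{3} (1966), 304--359.

\bibitem[BG92]{BG} J.~Barge and \'E.~Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. \textbf{294} (1992), 235--265.

\bibitem[Bok62]{Bok} L.~A. Bokut, \emph{Embedding Lie algebras into algebraically closed Lie algebras}, Algebra i Logika \textbf{1} (1962), no.~2, 47--53.

\bibitem[Bro63]{Bro} G.~Brown, \emph{On commutators in a simple Lie algebra}, Proc. Amer. Math. Soc. \textbf{14} (1963), 763--767.

\bibitem[Coh61]{Coh} P.~M. Cohn, \emph{On the embedding of rings in skew fields}, Proc. London Math. Soc. (3) \textbf{11} (1961), 511--530.

\bibitem[DKR21]{DKR} A.~Dubouloz, B.~Kunyavski\u{\i} and A.~Regeta, \emph{Bracket width of simple Lie algebras}, Doc. Math. \textbf{26} (2021), 1601--1627.

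\bibitem[Gol84]{Gol} W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[Her69]{Her} I.~N. Herstein, \emph{Topics in ring theory}, University of Chicago Press, 1969.

\bibitem[KVV12]{KVV} D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov, \emph{Noncommutative rational functions, their difference-differential calculus and realizations}, Multidimens. Syst. Signal Process. \textbf{23} (2012), 49--77.

\bibitem[LOST10]{LOST} M.~W. Liebeck, E.~A. O'Brien, A.~Shalev and P.~H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. \textbf{12} (2010), 939--1008.

\bibitem[MR23]{MR} I.~Makedonskyi and A.~Regeta, \emph{Bracket width of the Lie algebra of vector fields on a smooth affine curve}, J. Lie Theory \textbf{33} (2023).

\bibitem[Mur07]{Mur} A.~Muranov, \emph{Finitely generated infinite simple groups of infinite commutator width}, Internat. J. Algebra Comput. \textbf{17} (2007), 607--659.

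\bibitem[OT13]{OT} D.~Osin and A.~Thom, \emph{Normal generation and $\ell^2$-Betti numbers of groups}, Math. Ann. \textbf{355} (2013), 1331--1347.

\bibitem[Rob15]{Rob} L.~Robert, \emph{Nuclear dimension and sums of commutators}, Indiana Univ. Math. J. \textbf{64} (2015), 559--576.

\end{thebibliography}

\end{document}
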